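\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ul}{\underline}
\newcommand{\f}{\mathbf}
\newcommand{\ee}{\mathrm e}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\sg}{\varsigma}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Optimal eigenvalue--degree correspondence\\ for Erd\H os--R\'enyi graphs of any density}
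\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the adjacency matrix of the Erd\H os--R\'enyi graph $\bG(N,d/N)$, with any $0<d\le N/2$. We prove that if the $l$-th largest degree $D$ is at least $2d$, then the $l$-th largest and $l$-th smallest eigenvalues of $A-\E A$ equal $\pm D/\sqrt{D-d}+O(D^{-1/2})$, simultaneously for all such $l$. Every other eigenvalue has modulus at most $\sqrt{4d+O(1)}$. The implicit constants are random and have Gaussian tails down to polynomially small probabilities. The order of the errors is optimal, and no gap between $D$ and $2d$ is needed. This sharpens the correspondence of Alt, Ducatez and Knowles and extends it to all densities.

The proof adds the edges one at a time and follows the resolvent at a moving real spectral parameter, removing vertices according to a cavity recursion. The resolvent is then a matrix supermartingale, and this keeps the eigenvalues below the spectral parameter.
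\end{abstract}

\section{Introduction}

We ask how precisely the degrees of a random graph determine the outer part of its spectrum. Let $A$ be the adjacency matrix of the Erd\H os--R\'enyi graph $\bG=\bG(N,d/N)$ and let $\ul A=A-\E A$. For $d\to\infty$ the bulk of the spectrum of $\ul A/\sqrt d$ fills $[-2,2]$. Benaych-Georges, Bordenave and Knowles \cite{BBK1,BBK2} showed that there are no outliers for $d\gg\log N$, and that vertices of large degree create outliers for $d\ll\log N$.

The transition was described by Alt, Ducatez and Knowles \cite{ADK19} and, for the top eigenvalues, independently by Tikhomirov and Youssef \cite{TY}. A vertex of degree $\alpha d$ with $\alpha>2$ produces two eigenvalues of $\ul A/\sqrt d$ near $\pm\Lambda(\alpha)$, where $\Lambda(\alpha)=\alpha/\sqrt{\alpha-1}$, and there are no other outliers. Theorem 2.1 of \cite{ADK19} requires $d\ge(\log N)^{4/5+\epsilon}$ and $\alpha\ge2+(\log d)^{-\kappa}$ with $\kappa<1/2$. Its error is at best $d^{-1/6}$.

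The strongest previous form of this correspondence that we know is \cite[Theorem 1.7]{ADK20}. It holds for $C\sqrt{\log N}\log\log N\le d\le3\log N$. With $\xi=\sqrt{\log N}\log d/d$, it locates the eigenvalues for which $\Lambda(\alpha)\ge2+\xi^{1/2}$ up to an error of order
\[
\xi+\frac{\sqrt{\log N}}{d\,(\Lambda(\alpha)-2)},
\]
and it bounds the others by $2+\xi^{1/2}$. For $d\asymp\log N$ these errors range from $d^{-1/2}$ to $d^{-1/4}$, up to logarithms. Finer results exist for the very top of the spectrum. Fewer than $\sqrt d$ eigenvalues are treated in \cite{ADK21}, for $d$ below the transition. Hiesmayr and McKenzie \cite{HM} treat $\exp((\log N)^{1/8})$ eigenvalues for $(\log N)^{-1/9}\le d\le(\log N)^{1/40}$. For $d\ge N^\epsilon$, Lee and Schnelli \cite{LS} located the edge, which lies about $1/d$ beyond $2$ when $d\ll\sqrt N$.

In this paper we obtain the optimal error on the whole range. In the normalization $\ul A/\sqrt d$, and for $d\ge1$, our result reads as follows.
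\begin{enumerate}
\item The ordered outliers and the ordered values $\pm\Lambda(\alpha)$, $\alpha\ge2$, differ by $O(1/(d\sqrt\alpha))$.
\item All other eigenvalues have modulus at most $2+O(1/d)$.
\end{enumerate}
The result includes bounded $d$, vanishing $d$, and the window around $d=\log N/(\log4-1)$ in which the first outliers appear.

The main difficulty is (ii). In \cite{ADK19,ADK20} the bulk is controlled by an Ihara--Bass inequality, which bounds $\ul A/\sqrt d$ by the identity plus the diagonal matrix of normalized degrees. These degrees already fluctuate by $d^{-1/2}$. We use a dynamical argument instead, and it draws on several earlier ideas. Following the resolvent along a characteristic while edges are added is the Bernoulli flow of Henheik and Knowles \cite{HK}, who use it in the bulk for $d\gg(\log N)^2$. A moving real barrier appears in \cite{BSS,SV}, and the trace exponential is the usual tool for matrix martingales \cite{Oli,Tro}. From \cite{ADK19} we take radial test vectors, the pruning of branches, and the plan of showing that a top eigenvector avoids vertices of moderately large degree. The new elements are a flow with removal of vertices, a supermartingale built from the exponential of the resolvent, and a counting argument that absorbs exceptional vertices into the next lower degree.

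Section \ref{sec:results} states the results, Section \ref{sec:not} fixes notations, and Section \ref{sec:ideas} outlines the proof. Section \ref{sec:trees} treats trees and Section \ref{sec:flow} the flow. Lower and upper bounds on the eigenvalues are proved in Sections \ref{sec:lower} and \ref{sec:upper} and combined in Section \ref{sec:end}. The appendix contains the estimates on the local structure of $\bG$.

\paragraph{Convention.} Quantities not called constants may depend on $N$. We write $C,c$ and $O(\cdot)$ for universal constants. We write $\cC$ and $\mathcal O(\cdot)$ for constants that depend only on the parameter $\nu$ of Theorem \ref{thm:main}.

\section{Results}\label{sec:results}

The graph $\bG$ has vertex set $[N]$ and contains each edge independently with probability $d/N$. Let $D_x$ be the degree of $x$ and let $\alpha_x=D_x/d$. Choose a permutation $\sigma$ with $D_{\sigma(1)}\ge\dots\ge D_{\sigma(N)}$, and set
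\[
L=|\{x: D_x\ge2d\}|.
\]
The eigenvalues of a symmetric matrix $M$ are $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$. Note that $\sqrt d\,\Lambda(\alpha_x)=D_x/\sqrt{D_x-d}$.

\begin{theorem}\label{thm:main}
For every $\nu>0$ there is a constant $\cC$ with the following property. Let $0<d\le N/2$ and $1\le s\le\sqrt{\nu\log N}$. Then with probability at least $1-\cC\ee^{-s^2}$ both of the following hold.
\begin{enumerate}
\item For all $1\le l\le L$,
\[
\bigl|\lambda_l(\ul A)-\sqrt d\,\Lambda(\alpha_{\sigma(l)})\bigr|+\bigl|\lambda_{N+1-l}(\ul A)+\sqrt d\,\Lambda(\alpha_{\sigma(l)})\bigr|\le\frac{\cC s}{\sqrt{D_{\sigma(l)}}}.
\]
\item We have $L<N$ and $\max\{\lambda_{L+1}(\ul A),-\lambda_{N-L}(\ul A)\}\le\sqrt{4d+\cC s}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:A}
If $\cC\sqrt{\log N}\le d\le\sqrt N$, then Theorem \ref{thm:main} also holds with $\lambda_l(\ul A)$ replaced by $\lambda_{l+1}(A)$ and $\lambda_{N+1-l}(\ul A)$ replaced by $\lambda_{N+1-l}(A)$, for $1\le l\le L+1$.
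\end{corollary}

\begin{remark}
Take $s=\sqrt{\nu\log N}$. With probability $1-\cC N^{-\nu}$, all errors for $\ul A/\sqrt d$ are then at most $\cC\sqrt{\log N}/d$. This contains \cite[Theorem 2.1]{ADK19}. For $A$ it replaces each error term of \cite[Theorem 1.7]{ADK20} by a smaller one. Taking $s$ to be a large constant gives the errors announced in the introduction.
\end{remark}

\begin{remark}[Optimality]
Let $d/\log N$ be a constant below $1/(\log4-1)$. By \cite[Theorem 1.3]{ADK21}, $\lambda_2(A)$ fluctuates on the scale $d^{-1/2}$ and its subsequential limit laws are continuous. The possible values of $\sqrt d\,\Lambda(\alpha_{\sigma(1)})$ are at mutual distance of order $d^{-1/2}$. Hence the error in Corollary \ref{cor:A}(i) cannot be $o(D^{-1/2})$. Interlacing on the event $D_{\sigma(1)}=D_{\sigma(2)}$ gives the same conclusion for $\ul A$. For (ii), \cite[Theorem 2.9]{LS} gives $\|\ul A\|^2=4d+4+o(1)$ when $N^\epsilon\le d\le N^{1/2-\epsilon}$.
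\end{remark}

\begin{remark}
The theorem compares two ordered lists. It does not say that the eigenvalue created by a given vertex is this close to the value predicted by its degree. This is why it survives below the scale $d\asymp\sqrt{\log N}$ identified in \cite{ADK20}. As in \cite{ADK19}, part (ii) is one-sided. We do not treat the weighted matrices considered there.
\end{remark}

\section{Notations}\label{sec:not}

Fix $\nu$. An event holds with \emph{very high probability} if its probability is at least $1-\cC N^{-\nu-1}$. The theorem is void for bounded $s$, so we assume $s\ge s_0$, where $s_0=s_0(\nu)$ is chosen after all other constants. This also makes $N$ large.

Let $\f1_x$ be the standard basis vectors, $\f1_S=\sum_{x\in S}\f1_x$ and $\f e=N^{-1/2}\f1_{[N]}$. Then $\ul A=A-d\f e\f e^*+d/N$. We write $M_U$ for the restriction of a matrix to the indices in $U$, and we extend vectors and inverses by zero. The adjacency matrix of a graph $\Gamma$ is $A_\Gamma$. The letter $\sg$ denotes either sign $\pm1$. The ball $B_r(x)$ of $\bG$ is regarded as an induced subgraph. The \emph{excess} of a connected graph is the number of edges outside a spanning tree.

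Give the pairs $xy$ independent labels, uniform on $[0,N]$. Let $\bG_t$ consist of the pairs with label at most $t$, and let $A_t$ be its adjacency matrix. We take $\bG=\bG_d$.

For $k\ge2d$ we always write
\[
b=k-d\in[k/2,k],\qquad m=b^{-1/2},\qquad\ell=\log(k/d),\qquad q=\ee^{-k\ell/50}.
\]
Thus $\sqrt d\,\Lambda(k/d)=mk$. Let $\tau\le d$ and $u=\ell/4$. Then $\tau(\ee^u-1-u)\le ku\frac\ell8\ee^{-3\ell/4}\le ku/15$, and therefore
\begin{equation}\label{chernoff}
\E\ee^{uX}\le\exp(\tau(\ee^u-1))\quad\Longrightarrow\quad\P(X\ge\tau+k/6)\le\ee^{-k\ell/40}.
\end{equation}

\paragraph{The sparse regime.} By this we mean $d\le\cC_0\log N$, with $\cC_0$ from Proposition \ref{prop:mid}. The rest of this section, and Sections \ref{sec:trees}, \ref{sec:lower} and \ref{sec:upper}, concern this regime. Let $\cC_1\ge2\cC_0$ be a large constant and set
\[
R=\lceil(\log N)^{2/3}\rceil,\qquad V=(2\cC_1\log N)^{4R+2}=N^{o(1)}.
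\]
A \emph{level} is an integer $k$ with $\max(2d,1600s)\le k\le2\cC_1\log N$. In particular, levels are larger than any given constant. Define
\[
N_k=|\{x:D_x\ge k\}|,\qquad P_k=N_{k-1}-N_k,\qquad\pi_j=\ee^{-d}d^j/j!,\qquad n_k=N\pi_{k-1}.
\]
For a level $k$ we have
\begin{equation}\label{poisson}
\pi_j\le\ee^{\ell(k-1-j)}\pi_{k-1}\ \ (j<k),\qquad\pi_j\le2^{k-1-j}\pi_{k-1}\ \ (j\ge k-1),\qquad\pi_{k-1}\ge q^{100}.
\end{equation}
A level is \emph{common} if $n_k\ge N^{1/500}$ and \emph{rare} otherwise. By \eqref{poisson}, $q\le N^{-1/110}$ at a rare level.

We call $s$ \emph{small} if $s^2\le(\log N)/300$. In that case we may exclude, at every level, an event of probability $N^{-1/200}$, at total cost $\cC\ee^{-s^2}$. If $s$ is not small, then
\begin{equation}\label{larges}
1\le\cC sm\quad\text{at every level.}
\end{equation}

Let $T_x$ be the breadth-first spanning tree of $B_{2R}(x)$, with its edge labels and with children ordered as integers. A \emph{branch} of a rooted tree consists of a child of the root and all its descendants. Let $\f P$ be the law of the Galton--Watson tree with Poisson$(d)$ offspring, cut at depth $2R$, with independent edge labels uniform on $[0,d]$. For a set $\cA$ of labelled rooted trees put $Z(\cA)=|\{x:T_x\in\cA\}|$. The next three lemmas are proved in Appendix \ref{sec:app}.

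\begin{lemma}\label{lem:omega}
The following event $\Omega$ holds with very high probability. All degrees are at most $\cC_1\log N$. Every ball of radius $4R+1$ has excess at most $\cC_1$. The ball $B_{2R}(x)$ is a tree for all but $N^{1/1000}$ vertices $x$. For every rare level $k$, every ball of radius $4R$ contains at most $\cC$ vertices of degree at least $3k/4$.
\end{lemma}

\begin{lemma}\label{lem:compare}
For any $\cA$ and $x$,
\[
\P(\Omega,\,T_x\in\cA)\le2\f P(\cA),\qquad\P(\Omega,\,T_x\in\cA,\,B_{2R}(x)\text{ is not a tree})\le N^{-1+o(1)}\f P(\cA).
\]
Moreover, $Z(\cA)\le6N\f P(\cA)+N^{1/1000}$ with very high probability.
\end{lemma}

\begin{lemma}[Absorption]\label{lem:absorb}
For each level $k$ let $\cA_k$ be a set of trees. If $k$ is common, assume $\f P(\cA_k)\le\pi_{k-1}/100$. If $k$ is rare, assume $\f P(\cA_k)\le2\ee^{-2s^2}\pi_{k-1}$, and that the root of every tree in $\cA_k$ has at least $3k/4$ children. Then, with probability at least $1-\cC\ee^{-s^2}$, we have $Z(\cA_k)\le P_k/2$ at all levels and $P_k\ge n_k/4$ at all common levels.
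\end{lemma}

\section{Main ideas of the proof}\label{sec:ideas}

This section is informal. We compare counting functions: the number of eigenvalues above $m(k+\cC s)$ is at most $N_{k-1}$, and the number above $m(k-\cC s)$ is at least $N_k$. The counts $N_k$ decay geometrically in $k$. So a family of atypical vertices is harmless if it is a small fraction of the vertices of degree $k-1$. This is the role of Lemma \ref{lem:absorb}, and it is why the error does not grow with the number of eigenvalues.

For the upper bound, consider $G=(\lambda-A_t+t\f e\f e^*)^{-1}$ with $\lambda$ real. Adding an edge $xy$ changes $G$ by $GWG$, where $W$ lives on $\{x,y\}$, with $W_{xx}\approx G_{yy}$ and $W_{xy}\approx1$. If the diagonal of $G$ is close to $m$, the resulting drift is about $mG^2$, after cancellation with the term $t\f e\f e^*$. We cancel this drift by moving $\lambda$ at speed $m$. Starting from $1/m$, we arrive at $1/m+dm=mk$ at time $d$.

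An extra speed $Cm^3$ costs only $O(m)$ and leaves a drift of at most $-m^3G^2$. This dominates the quadratic variation of $\vartheta G$ for small $\vartheta$, so that $\tr\exp(\vartheta G)$ is a supermartingale. Hence $\|G\|$ stays polylogarithmic and no eigenvalue reaches $\lambda$. In turn, the bound on $\|G\|$ lets us compute $G_{xx}$ from the ball around $x$. We keep $G_{xx}=O(m)$ by removing $x$ when a cavity recursion on this ball becomes too large.

The removed set $\cB$ is much larger than $N_{k-1}$. However, it is sparse, and an eigenvector whose eigenvalue exceeds the norms of all small balls has almost no mass on a sparse set. So we can put $\cB$ back. In the end we delete only the few vertices around which the norm of a ball may really be too large.

\section{The cavity recursion on trees}\label{sec:trees}

Fix a level $k$ and put $a=400s\le b/2$. For $0<\tau\le d$ and $h\in\{b/2,\,b+s\}$ define the nondecreasing function
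\[
\phi(z)=\frac{b}{b+a-\min(z-\tau,h)}\qquad(z\ge0).
\]
We have $2/5\le\phi\le b/(a-s)$, and $\phi\le2$ if $h=b/2$. For a finite rooted tree $T$ define recursively
\[
\Sigma^{\tau,h}(T)=\sum_{T'\text{ branch of }T}\phi\bigl(\Sigma^{\tau,h}(T')\bigr),
\]
where an empty sum is zero. Passing to a subtree with the same root does not increase $\Sigma^{\tau,h}$. We shall also use that, for a positive definite matrix $M$,
\begin{equation}\label{CS}
w_x^2\le(M^{-1})_{xx}\scalar{\f w}{M\f w}.
\end{equation}

\begin{lemma}\label{lem:tree}
Let $T$ be a tree with $\Sigma^{\tau,h}(T)\le\tau+h$ for every choice of root, and let $\lambda\ge m(b+a+\tau)$. Then $\|A_T\|<\lambda$. If $h=b/2$ and $B$ arises from $T$ by adding at most $\cC_1$ edges, then $\|A_B\|<\lambda$ and $(\lambda-\sg A_B)^{-1}_{xx}\le3m$ for all $x$.
\end{lemma}

\begin{proof}
We may take $\lambda=m(b+a+\tau)$. Root $T$ at $x$, and let $\Sigma_y\le\tau+h$ be the value of the subtree of descendants of $y$. Perform Gaussian elimination on $\lambda-A_T$ from the leaves to the root. By induction, the pivot at $y$ is
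\[
\lambda-m\Sigma_y=\frac1{m\phi(\Sigma_y)}>0.
\]
Thus $\lambda-A_T>0$ and $(\lambda-A_T)^{-1}_{xx}=m\phi(\Sigma_x)$. For $h=b/2$ this entry is at most $2m$, so \eqref{CS} gives $\lambda-A_B\ge(1-4\cC_1m)(\lambda-A_T)\ge\frac23(\lambda-A_T)$. The norm bounds follow from the Perron--Frobenius theorem. The case $\sg=-1$ follows by comparing Neumann series.
\end{proof}

\begin{lemma}\label{lem:GW}
Let $\Sigma$ be the value $\Sigma^{\tau,h}$ of a Poisson$(\tau)$ Galton--Watson tree cut at any depth, and let $\theta=4s\ell$. Then
\begin{equation}\label{GW}
\E\ee^{\theta(\phi(\Sigma)-1)}\le1,\qquad\P(\Sigma\ge\tau+k/6)\le\ee^{-k\ell/40}.
\end{equation}
Conditionally on the root having $j$ children, the event $\Sigma>k+s$ has probability at most $\ee^{-\theta(k+s-j)}$.
\end{lemma}

\begin{proof}
We use induction on the depth. If the first bound holds for the branches, Jensen's inequality gives
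\[
\E\ee^{u\Sigma}\le\exp(\tau(\ee^u-1))\qquad(0\le u\le\theta).
\]
At depth zero this is trivial. The second bound then follows from \eqref{chernoff}, and the last claim from Markov's inequality. It remains to prove the first bound for $\Sigma$.

The function $F(y)=\exp(\theta y/(1-y))$ satisfies $F''/F'\le4+4\theta\le5\theta$ for $y\le1/2$. Hence $F'(y)\ee^{-5\theta y}$ is nonincreasing there, and $F(y)-1\le(\ee^{5\theta y}-1)/5$. We apply this with $y=(\Sigma-\tau-a)/b$ on the event $\Sigma-\tau\le b/2$. On the complement we use $y\ge0$ and $\theta\phi\le k\ell/80$. With $u=5\theta/b$ we get
\[
\E\ee^{\theta(\phi(\Sigma)-1)}-1\le\frac15\Bigl(\exp\bigl(-ua+\tau(\ee^u-1-u)\bigr)-1\Bigr)+\ee^{k\ell/80-k\ell/40}.
\]
Since $u\le40s\ell/k\le\ell/2$, we have $du\ee^u\le40s\ell\ee^{-\ell/2}\le30s$. So $\tau(\ee^u-1-u)\le15su\le au/2$. Since $au/2\ge1/k$, the right-hand side is at most $-1/(10k)+\ee^{-k\ell/80}<0$.
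\end{proof}

The next lemma is a Combes--Thomas estimate \cite{CT}.

\begin{lemma}\label{lem:decay}
Let $\Gamma$ have degrees at most $3k$, and let $B$ be its ball of radius $r\ge1$ around $x$. Suppose $\|A_B\|\le\min(\lambda-m,3/m)$. Let $y$ be equal or adjacent to $x$, and put $\f v=(\lambda-\sg A_B)^{-1}\f1_y$. Then $\|\f v\|\le\sqrt k$ and
\[
(\lambda-\sg A_\Gamma)\f v=\f1_y+\f u,\qquad\|\f u\|\le k^2\ee^{-r/(3\sqrt k)},
\]
where $\f u$ is supported at distance $r+1$ from $x$.
\end{lemma}

\begin{proof}
Clearly $\|\f v\|\le1/m\le\sqrt k$. Let $\Phi$ be the diagonal matrix with entries $\exp(m\operatorname{dist}(x,\cdot)/3)$. The symmetric part of $\Phi A_B\Phi^{-1}$ is nonnegative and entrywise at most $\cosh(m/3)A_B$. So its norm is at most $\|A_B\|+m/3\le\lambda-2m/3$. Therefore $\frac{2m}3\|\Phi\f v\|^2\le\scalar{\Phi\f v}{\Phi\f1_y}$, which gives $\|\Phi\f v\|\le2/m$. Only the entries of $\f v$ at distance $r$ from $x$ contribute to $\f u$, and $\|A_\Gamma\|\le3k$.
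\end{proof}

\section{Norm bounds from a resolvent flow}\label{sec:flow}

This section contains two norm bounds. The first needs no removal of vertices.

\begin{proposition}\label{prop:mid}
There is a constant $\cC_0$ such that, for $\cC_0\log N\le d\le N^{1/200}$, we have $\|\ul A\|\le2\sqrt d+C/\sqrt d$ with very high probability.
\end{proposition}

In the sparse regime, fix a level $k$ and let $\tau(t)=\min(\lfloor t\rfloor+1,d)$. We \emph{remove} a vertex $x$ at the first time $t\le d$ at which $\bG_t$ contains a tree $T$ rooted at $x$, of depth at most $R$, with
\begin{equation}\label{remove}
\Sigma^{\tau(t),b/2}(T)>\tau(t)+b/2.
\end{equation}
This rule always refers to the whole graph $\bG_t$. Let $\cB$ be the set of vertices removed by time $d$.

\begin{proposition}\label{prop:bulk}
In the sparse regime, for each level $k$, with very high probability
\[
\|(A-d\f e\f e^*)_{[N]\setminus\cB}\|\le m(k+Cs).
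\]
\end{proposition}

\subsection{The flow and its drift}

For Proposition \ref{prop:mid} we take $k=2d$ and $a=0$. For Proposition \ref{prop:bulk} we take the given level and $a=400s$. In both cases $k$ is large, $k\le2N^{1/200}$, and $m^3\ge N^{-0.01}$. With a universal constant $C_*$ chosen below, set
\[
\lambda_t=m(b+a+2+t)+C_*m^3t\qquad(0\le t\le d).
\]
Since $dm^2\le1$, we have $\lambda_d+m\le m(k+a+3+C_*)\le3/m$.

The \emph{state} at time $t$ consists of $\bG_t$, a set $U\subset[N]$ and a number $\lambda\ge\lambda_t$. For each sign put
\begin{equation}\label{M}
M=\bigl(\lambda-\sg(A_t-t\f e\f e^*)-2m^2(d-t)\f e\f e^*\bigr)_U,\qquad G=M^{-1}.
\end{equation}
We start from $U=[N]$ and $\lambda=\lambda_0$. Each absent edge arrives at rate $1/(N-t)$. We also allow adapted \emph{interventions}, which remove vertices from $U$ or raise $\lambda$. When $M>0$, an intervention preserves positivity and decreases $G$ as a quadratic form. Between arrivals and interventions, $\lambda-\lambda_t$ is constant, and so
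\[
\dot M=\bigl(m+C_*m^3+(\sg+2m^2)\f e\f e^*\bigr)_U.
\]
All processes are taken right-continuous. The state is \emph{regular} if $\lambda\le\lambda_t+m$ and, for both signs, $M>0$ and the following hold.
\begin{itemize}
\item[(R1)] $\tr G\le N(m+m^3)$ and $\tr G^2\le N^{1.1}$.
\item[(R2)] Every $x\in U$ has $G_{xx}\le4m$ and degree at most $3k$ in $\bG_t$.
\item[(R3)] $\bigl|1/G_{xx}-\lambda+\sum_y(A_t)_{xy}G_{yy}\bigr|\le k^{1/5}$ for all but $\sqrt N$ vertices $x\in U$.
\end{itemize}
In a regular state $\|G\|\le N^{0.55}$ and $(G^2)_{xx}\le\|G\|G_{xx}\le N^{0.55}$.

Write $g_x=G_{xx}$. Suppose that an edge $xy$ with $x,y\in U$ arrives in a regular state. By \eqref{CS}, the new matrix $M'$ satisfies
\begin{equation}\label{onestep}
M'\ge(1-8m)M>0.
\end{equation}
By the Woodbury formula, $G$ changes by $\Delta^{xy}=GW^{xy}G$. Here $W^{xy}$ is supported on $\{x,y\}^2$, where it equals
\begin{equation}\label{W}
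\frac1{(\sg-G_{xy})^2-g_xg_y}\begin{pmatrix}g_y&\sg-G_{xy}\\\sg-G_{xy}&g_x\end{pmatrix}.
\end{equation}
Since $|G_{xy}|\le4m$, we have $\|W^{xy}\|\le2$. Below, $\sum'$ runs over the absent edges inside $U$.

\begin{lemma}[Drift]\label{lem:drift}
If $C_*$ is large enough, then in every regular state
\[
\frac1{N-t}{\sum}'\Delta^{xy}-G\dot MG\le-m^3G^2.
\]
\end{lemma}

\begin{proof}
We first show that $\f g=(g_x)_{x\in U}$ is almost constant. Positivity of $M$ for both signs gives $\|(A_t-t\f e\f e^*)_U\|\le\lambda\le3/m$. Hence $(A_t-t\f e\f e^*)_U\,\f g$ has norm at most $12\sqrt N$. Put $\omega=\lambda-\frac tN\tr G$. By (R1), $\omega\ge1/m$. By (R3), the sum of $(1/g_x-\omega)^2$ over all but $\sqrt N$ vertices of $U$ is $O(Nk^{2/5})$. Since $|g_x-1/\omega|\le4m^2|1/g_x-\omega|$, we get
\[
\|\f g-\omega^{-1}\f1_U\|^2\le CNm^4k^{2/5}+16m^2\sqrt N\le Nm^3.
\]
Consequently
\begin{equation}\label{gg}
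N^{-1}\f g\f g^*\le(2m^2\f e\f e^*+2m^3)_U.
\end{equation}

Next, \eqref{W} gives
\[
W^{xy}_{xx}=g_y+O(m^3+|G_{xy}|),\qquad W^{xy}_{xy}=\sg(1+g_xg_y)+O(m^4+|G_{xy}|).
\]
We have $N^{-1}\sum_y|G_{xy}|\le((G^2)_{xx}/N)^{1/2}\le N^{-0.2}$. So by (R1) the diagonal entries of $(N-t)^{-1}\sum'W^{xy}$ are at most $m+Cm^3$.

The off-diagonal part of this matrix equals $\sg(\f e\f e^*)_U+\sg N^{-1}\f g\f g^*$ up to two errors. The first comes from the remainders above and has Hilbert--Schmidt norm $O(m^4+N^{-0.45})$. The second comes from the diagonal, the edges already present, and the replacement of $N-t$ by $N$. It has norm $O(k/N)$ by (R2). With \eqref{gg} we obtain
\[
\frac1{N-t}{\sum}'W^{xy}\le\bigl(m+Cm^3+(\sg+2m^2)\f e\f e^*\bigr)_U,
\]
where $C$ does not depend on $C_*$. Take $C_*=C+1$ and conjugate by $G$.
\end{proof}

\begin{lemma}[Trace]\label{lem:trace}
Let $t_*$ be a stopping time before which the state is regular. Let $J_t\ge0$ be the total decrease of $\tr G$ caused by interventions up to time $t$. With very high probability, for both signs and all $t\le t_*\wedge d$,
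\[
\tr G+J_t\le N(m+2m^3/3).
\]
\end{lemma}

\begin{proof}
Initially $\tr G\le Nm+1$. By Lemma \ref{lem:drift}, $\tr G+J_t$ is the sum of its initial value, a nonincreasing process, and the compensated sum of the jumps $\tr\Delta^{xy}$. These jumps satisfy
\[
|\tr\Delta^{xy}|\le2(G^2)_{xx}+2(G^2)_{yy}\le4N^{0.55}.
\]
The predictable quadratic variation grows at rate at most $C\sum_x((G^2)_{xx})^2\le CN^{1.65}$, so it stays below $N^{1.7}$. By Freedman's inequality, the martingale stays below $Nm^3/2$ except with probability $\exp(-N^{0.2})$.
\end{proof}

In both proofs below, $t_*$ is the first time at which a list of conditions fails. By \eqref{onestep}, the matrices $M$ are still positive definite at $t_*$. We show that, on an event of very high probability, $t_*\le d$ would force the conditions to hold at $t_*$, with strict inequality in all those that vary continuously. By right-continuity this is a contradiction. Positivity of $M$ at time $d$ for both signs then gives
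\begin{equation}\label{conclusion}
\|(A-d\f e\f e^*)_U\|\le\lambda_d+m\le m(k+a+C).
\end{equation}

\subsection{Proof of Proposition \ref{prop:bulk}}

Here $\lambda=\lambda_t$ throughout, and $U$ is the set of vertices not yet removed. We need the following deterministic fact.

\begin{lemma}\label{lem:local}
On $\Omega$, suppose that at some time $M>0$ and $\|G\|\le(\log N)^5$. Then every $x\in U$ has degree at most $3k$, $G_{xx}<4m$ and $(G^2)_{xx}<2k$. Moreover, (R3) holds with $k^{1/5}$ replaced by $2$.
\end{lemma}

\begin{proof}
The degree bound follows from $\phi\ge2/5$ and the failure of \eqref{remove} for the star at $x$. Let $B$ be the ball of radius $r=\lfloor R/2\rfloor$ around $x$ in $\bG_t|_U$. Its breadth-first spanning tree has depth at most $R$ from each of its vertices, and none of these has been removed. Its excess is at most $\cC_1$. By Lemma \ref{lem:tree}, $\|A_B\|<m(b+a+\tau(t))\le\lambda-m$, and $F=(\lambda-\sg A_B)^{-1}$ has diagonal entries at most $3m$.

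Let $y\in U$ be equal or adjacent to $x$. Lemma \ref{lem:decay} and $|B|\le V$ give
\[
\|MF\f1_y-\f1_y\|\le k^2\ee^{-r/(3\sqrt k)}+(d+2)\sqrt{kV/N}.
\]
Since $r/\sqrt k\ge(\log N)^{1/6}/\cC$, this is smaller than any power of $1/\log N$. Multiplying by $G$, we see that the same is true of $\|G\f1_y-F\f1_y\|$. As $\|F\f1_x\|\le\sqrt k$, the bounds on $G_{xx}$ and $(G^2)_{xx}$ follow.

For all but $N^{1/1000}$ vertices $x$, the ball $B$ is a tree. In that case let $F'$ be the resolvent of $B$ with $x$ deleted. The Schur complement formula gives
\[
1/F_{xx}=\lambda-\sum_{y\sim x}F'_{yy},\qquad0\le F_{yy}-F'_{yy}=F_{xx}(F'_{yy})^2\le27m^3\quad(y\sim x).
\]
Since $81km^3\le1$ and $F_{xx}\ge1/\lambda$, the last claim follows.
\end{proof}

Let $t_*$ be the first time at which the state is not regular, or at which $\|G\|\le(\log N)^5$ or $\max_x(G^2)_{xx}\le2k$ fails for one of the signs. Before $t_*$ we have $\|\Delta^{xy}\|\le8k$ and
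\[
(\Delta^{xy})^2=GW^{xy}G^2W^{xy}G\le16k\,G(\f1_x\f1_x^*+\f1_y\f1_y^*)G.
\]
Hence $(N-t)^{-1}\sum'(\Delta^{xy})^2\le32kG^2$. Put $\vartheta=k^{-3}$. By the Golden--Thompson inequality and $\|\vartheta\Delta^{xy}\|\le1$,
\[
\tr\ee^{\vartheta(G+\Delta^{xy})}\le\tr\Bigl[\ee^{\vartheta G}\bigl(1+\vartheta\Delta^{xy}+\vartheta^2(\Delta^{xy})^2\bigr)\Bigr].
\]
Removals do not increase $\tr\ee^{\vartheta G}$. By Lemma \ref{lem:drift}, the drift of this process is therefore at most
\[
\vartheta\,(32k\vartheta-m^3)\tr(\ee^{\vartheta G}G^2)\le0.
\]
So $\tr\ee^{\vartheta G}$, stopped at $t_*$, is a nonnegative supermartingale with initial value at most $2N$. With very high probability it never exceeds $N^{\nu+2}$.

On this event, at time $t_*$ we have $\|G\|\le(\nu+2)k^3\log N<(\log N)^5$. On $\Omega$, Lemma \ref{lem:local} then gives (R2), (R3), $(G^2)_{xx}<2k$ and $\tr G^2<2kN$. Lemma \ref{lem:trace} gives the rest of (R1). Thus $t_*\le d$ is impossible, and \eqref{conclusion} proves the proposition. \qed

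\subsection{Proof of Proposition \ref{prop:mid}}

Here $U=[N]$ and $m=d^{-1/2}$. Balls are now too shallow to determine $G_{xx}$, and we use independence instead.

\begin{lemma}\label{lem:loo}
Fix $t\in[0,d]$, $\lambda\ge m(d+t)$, a vertex $x$ and a sign. If $\cC_0$ is large, the following holds outside an event of probability $N^{-3\nu-20}$. If
\begin{equation}\label{hyp}
M>0,\qquad\|G\|\le N^{0.6},\qquad\max_yG_{yy}\le6m,\qquad\tr G\le N(m+m^3),
\end{equation}
then $G_{xx}\le2m$ and $|1/G_{xx}-\lambda+\sum_y(A_t)_{xy}G_{yy}|\le\cC$.
\end{lemma}

\begin{proof}
Let $F$ be the inverse of $M$ with $x$ deleted. Under \eqref{hyp} we have $0\le F\le G$, so $F$ obeys the same bounds. Condition on such an $F$. It is independent of the set $S$ of neighbours of $x$ in $\bG_t$. By Bernstein's inequality, except with probability $2\ee^{-cd}$,
\[
|S|\le2d,\qquad\sum_{y\in S}F_{yy}\le tm+dm/10.
\]

Call $y\ne z$ \emph{linked} if $|F_{yz}|\ge N^{-0.1}$. Since $(F^2)_{yy}\le N^{0.6}$, each vertex is linked to at most $N^{0.8}$ others. Given $|S|\le2d$, reveal the elements of $S$ in random order. The probability that at least $j$ of them are linked to an earlier one is at most $(8d^2N^{-0.2})^j\le N^{-j/6}$. So we may assume that $S=S'\cup S''$, where $S'$ contains no link and $|S''|\le\cC$. Then
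\[
\|F_S\|\le\|F_{S'}\|+\|F_{S''}\|\le\cC m.
\]

The off-diagonal part of column $x$ of $-M$ is $\f v=\sg\f1_S+\beta N^{-1}\f1_{[N]\setminus\{x\}}$, with $|\beta|\le d+2$. By the triangle inequality,
\[
\|F^{1/2}\f v\|=\|F^{1/2}\f1_{S'}\|+\mathcal O(\sqrt m),\qquad\|F^{1/2}\f1_{S'}\|^2=\sum_{y\in S}F_{yy}+\mathcal O(m).
\]
The last sum is $O(1/m)$. Hence $\scalar{\f v}{F\f v}=\sum_{y\in S}F_{yy}+\mathcal O(1)$, and the Schur complement formula gives
\[
1/G_{xx}=\lambda-\sum_{y\in S}F_{yy}+\mathcal O(1)\ge\frac1{2m}.
\]
Finally,
\[
0\le\sum_{y\in S}(G_{yy}-F_{yy})=G_{xx}\sum_{y\in S}(F\f v)_y^2\le G_{xx}\|F_S\|\scalar{\f v}{F\f v}\le\cC m.\qedhere
\]
\end{proof}

We intervene as follows. Whenever the larger of the two values of $\tr G^2$ reaches or exceeds $N^{1.1}$, we raise $\lambda$ until it equals $N^{1.1}/2$. This happens finitely often, because $\tr G^2$ is Lipschitz in $t$ between arrivals while it is bounded. Let $t_*$ be the first time at which the state, after any intervention, is not regular.

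During an intervention, the sum of the two traces $\tr G$ decreases at rate at least $N^{1.1}/2$ per unit of $\lambda$. On the event of Lemma \ref{lem:trace}, it follows that $\lambda-\lambda_t\le8mN^{-0.1}<m$ up to and including time $t_*$. At time $t_*$, (R1) holds strictly, and $G_{yy}\le5m$ by \eqref{onestep}. With very high probability all degrees are at most $2d$.

Take a grid of mesh $\eta=N^{-\nu-6}$ for $(t,\lambda)\in[0,d]^2$, including the endpoints. With very high probability, no two labels are within $\eta$ of each other, and Lemma \ref{lem:loo} holds at all grid points with $\lambda\ge m(d+t)$, for all $x$ and both signs. The graph $\bG_{t_*}$ then occurs at a grid time within $\eta$ of $t_*$. Moving to a neighbouring grid point with this graph changes $G$ by $O(N^{-4})$ in norm, so \eqref{hyp} holds there. Moving back, and using $G_{xx}\ge1/M_{xx}\ge m/4$, we get $G_{xx}\le3m$ and the strict form of (R3) for all $x$. Thus $t_*\le d$ is impossible. The proposition follows from \eqref{conclusion} and $d/N\le m$. \qed

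\section{Lower bounds on large eigenvalues}\label{sec:lower}

\begin{proposition}\label{prop:lower}
With probability at least $1-\cC\ee^{-s^2}$, for all levels $k$ with $N_k\ge1$ and both signs,
\[
\lambda_{N_k}(\sg\ul A)\ge m(k-\cC s).
\]
The same bound holds for $\lambda_{N_k}(-A)$. If $d\ge\cC\sqrt{\log N}$, it also holds for $\lambda_{N_k+1}(A)$.
\end{proposition}

We use the radial vector of \cite{ADK19} with a linear cutoff. Set $r=\lceil\sqrt k\rceil$, $\rho=d/b\le1$ and $\chi_i=(1-i/r)_+$. On a rooted tree $T$, let $\f v$ take the value $(\sg m)^i\chi_i$ in generation $i$. For a child $y$ of the root, let $Y_i$ be the number of vertices of its branch in generation $i$, so that $Y_1=1$. Define
\[
\xi_y=\sum_{i=1}^rc_ib^{1-i}Y_i,\qquad c_i=2\chi_i(\chi_{i-1}-\chi_i)+(1-\rho+4/b)\chi_i^2\ge0.
\]
Summing over the edges and vertices of $T$ gives
\begin{equation}\label{form}
\scalar{\f v}{(\sg A_T-m(k-4))\f v}=m\Bigl(\sum_y\xi_y-k+4\Bigr).
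\end{equation}

\begin{lemma}\label{lem:xi}
There is a universal constant $C_2$ such that, for $k-1$ independent Poisson$(d)$ branches,
\[
\P\Bigl(\sum_y\min(\xi_y,2)<k-C_2s\Bigr)\le\ee^{-2s^2}.
\]
\end{lemma}

\begin{proof}
For $i\le r$ we have $c_i=\chi_{i-1}^2-\rho\chi_i^2-r^{-2}+4\chi_i^2/b$ and $\E Y_i=d^{i-1}$. The sum telescopes:
\[
\E\xi=1+\sum_{i=1}^r\rho^{i-1}(4\chi_i^2/b-r^{-2}).
\]
The sequences $\rho^{i-1}$ and $\chi_i^2$ are nonincreasing, and the average of the second is at least $1/4$. Chebyshev's sum inequality therefore gives $\E\xi\ge1$. Also $\E\xi\le1+4r/b\le3/2$.

Put $\bar d=\max(d,2)$. For $i\ge2$ we have $\var Y_i=\sum_{j=i-1}^{2i-3}d^j\le2\bar d^{\,2i-3}$. Since $c_i\le1-\rho+3/r$,
\[
\sqrt{\var\xi}\le\frac{\sqrt{2\bar d}}b\sum_{i=2}^rc_i(\bar d/b)^{i-2}\le\frac C{\sqrt k}.
\]
In particular $\P(\xi>2)\le C/k$. The variable $\xi-c_1$ is compound Poisson with nonnegative jumps, so $\E\ee^{-s(\xi-\E\xi)}\le\exp(s^2\var\xi/2)$. Hence
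\[
\E\ee^{-s(\min(\xi,2)-1)}\le\ee^{Cs^2/k}+C/k\le\ee^{C's^2/k}.
\]
The claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We work on $\Omega$. Call $x$ a \emph{hub} if $D_x\ge k-1$. Let $\cA'$ be the set of trees whose root has at least $k-1$ children, the first $k-1$ of which satisfy $\sum_y\min(\xi_y,2)<k-C_2s$. Let $\cA''$ be the set of trees whose root has at least $k-1$ children and in which some vertex of generations $1,\dots,2r$ has at least $0.7k$ children. By \eqref{chernoff}, \eqref{poisson} and Lemma \ref{lem:xi},
\[
\f P(\cA')\le2\ee^{-2s^2}\pi_{k-1},\qquad\f P(\cA'')\le2k^{2r+1}\ee^{-k\ell/40}\pi_{k-1}\le q\pi_{k-1}.
\]
If two hubs $x,x'$ are within distance $2r$, then $T_x\in\cA''$, because the excess of $B_{2R}(x)$ is at most $\cC_1$.

Apply Lemma \ref{lem:absorb} with $\cA_k=\cA'\cup\cA''$ at common levels and $\cA_k=\cA'$ at rare levels. Let $\cV$ be the set of hubs $x$ with $T_x\notin\cA_k$. Then $|\cV|\ge N_k$, and $|\cV|\ge N_k+1$ at common levels.

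At a common level, the elements of $\cV$ are at mutual distance more than $2r$. At a rare level, each has at most $\cC$ others within distance $2r$, so $\|A_\cV\|\le\cC$. If $s$ is small, we may exclude adjacent hubs at rare levels, since by Lemma \ref{lem:compare} they exist with probability at most $2qn_k\le N^{-1/200}$. Together with \eqref{larges}, this shows that in all cases
\begin{equation}\label{AV}
\|A_\cV\|\le\cC sm.
\end{equation}

For $x\in\cV$, discard each branch of $T_x$ that contains an endpoint of an edge of $B_{2R}(x)$ outside $T_x$. Discard also each branch that contains another vertex of $\cV$ within depth $2r$. At most $\cC$ branches are discarded. Let $\f v(x)$ be the radial vector on the remaining tree, which is an induced subgraph of $\bG$. By \eqref{form}, $\xi_y\ge0$, $T_x\notin\cA'$ and $\|\f v(x)\|\ge1$,
\[
\scalar{\f v(x)}{\sg A\f v(x)}\ge m(k-\cC s)\|\f v(x)\|^2.
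\]

Let $x'\ne x$ be in $\cV$. By construction $x$ is not in the support of $\f v(x')$. Suppose that some $z\ne x$ in the support of $\f v(x)$ lies in, or is adjacent to, the support of $\f v(x')$. Then a path of length at most $r$ joins $z$ to $x'$ and avoids $x$. This path stays in $B_{2r}(x)$, so it cannot leave the branch of $z$. That branch would then have been discarded. Hence the supports are disjoint, and the only possible edge between them is $xx'$.

By \eqref{AV}, the quadratic form of $\sg A$ is therefore at least $m(k-\cC s)\|\f w\|^2$ on the span of the vectors $\f v(x)$, which has dimension $|\cV|$. At a common level, all claims follow from the max-min principle and rank-one interlacing.

At a rare level, Lemma \ref{lem:compare} shows that with very high probability the supports cover at most $N^{1/10}$ vertices. Then unit vectors $\f w$ of the span satisfy $|\scalar{\f e}{\f w}|+|\scalar{\f e}{A\f w}|\le N^{-1/3}$. So the term $d\f e\f e^*$ is negligible, which proves the bounds for $\sg\ul A$. If $d\ge\cC\sqrt{\log N}$, then $\scalar{\f e}{A\f e}\ge d/2\ge mk$ with very high probability. Adding $\f e$ to the span gives the bound for $\lambda_{N_k+1}(A)$.
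\end{proof}

\section{Upper bounds on large eigenvalues}\label{sec:upper}

\begin{proposition}\label{prop:upper}
With probability at least $1-\cC\ee^{-s^2}$, for all levels $k$ and both signs, at most $N_{k-1}$ eigenvalues of $\sg\ul A$ exceed $m(k+\cC s)$.
\end{proposition}

We work on $\Omega$, and now set $r=\lceil30\sqrt k\log k\rceil\le R/2$. We shall construct a set $\cD$ of at most $N_{k-1}$ vertices outside which the norm is at most $m(k+\cC s)$.

\subsection{The removed vertices are sparse}

Call a vertex $x$ of a labelled rooted tree \emph{heavy} if the following holds for one of the values $\tau$ of the function $\tau(t)$: the descendants of $x$ reached through labels at most $\tau$ form a tree with $\Sigma^{\tau,b/2}\ge\tau+k/6$. Call the tree \emph{crowded} if its generations $0,\dots,r+1$ contain more than $k^2$ heavy vertices.

\begin{lemma}\label{lem:heavy}
On $\Omega$, if $x\in\cB$ is within distance $R$ of $y$, then $x$ is heavy in $T_y$. Moreover,
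\[
\f P(\text{the root is heavy})\le q,\qquad\f P(\text{crowded})\le q^{k/2}.
\]
\end{lemma}

\begin{proof}
Let $T$ be a tree that satisfies \eqref{remove} at time $t$, and let $\tau=\tau(t)\ge t$. Then $T\subset B_{2R}(y)$ and its labels are at most $\tau$. Consider a child $z$ of $x$ in $T$. Suppose that $z$ is also a child of $x$ in $T_y$, and that neither $z$ nor any of its descendants in $T_y$ meets an edge of $B_{2R}(y)$ outside $T_y$. Then the branch of $T$ at $z$ is contained in the tree of descendants of $z$ in $T_y$. This applies to all but $3\cC_1+1$ children $z$, and each exception contributes at most $2$ to $\Sigma^{\tau,b/2}(T)$. Since $b/2-2(3\cC_1+1)\ge k/6$, the vertex $x$ is heavy.

The first probability is at most $(d+1)\ee^{-k\ell/40}\le q$, by \eqref{GW}. For the second, let $X$ be Poisson$(d)$. Iterating $\E Xf(X)=d\,\E f(X+1)$ gives $\E X^k\le(d+k)^k$. By Minkowski's inequality and induction, the size of generation $j$ has $k$-th moment at most $(2k)^{jk}$. Given the first $j$ generations, the vertices of generation $j$ are heavy independently, each with probability at most $q$. In a crowded tree, some generation $j\le r+1$ has at least $k$ heavy vertices. Thus
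\[
\f P(\text{crowded})\le(r+2)\bigl((2k)^{r+1}q\bigr)^k\le q^{k/2}.\qedhere
\]
\end{proof}

Let $\cB^\circ$ be the set of $x\in\cB$ for which $B_{2R}(x)$ is not a tree. Lemmas \ref{lem:compare} and \ref{lem:heavy} give
\begin{equation}\label{Bsize}
|\cB|\le6Nq+N^{1/1000}\ \text{ with very high probability},\qquad\P(\Omega,\,\cB^\circ\ne\emptyset)\le N^{o(1)}q.
\end{equation}

\subsection{The exceptional set}

Call a tree \emph{excessive} if its root has fewer than $k$ children and $\Sigma^{d,b+s}>k+s$. By Lemma \ref{lem:GW} and \eqref{poisson},
\[
\f P(\text{excessive})\le\sum_{j<k}\pi_j\ee^{-4s\ell(k+s-j)}\le\ee^{-2s^2}\pi_{k-1}.
\]
Also by Lemma \ref{lem:GW}, the probability of being excessive with fewer than $3k/4$ children at the root is at most $\ee^{-sk\ell}=q^{50s}$.

At a common level, let $\cA_k$ consist of the excessive trees and the crowded trees, and put
\[
\cD=\{x:D_x\ge k\}\cup\{x:T_x\in\cA_k\}\cup\cB^\circ.
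\]
At a rare level, let $\cA_k$ consist of the excessive trees whose root has at least $3k/4$ children, and put
\[
\cD=\{x:D_x\ge k\}\cup\{x:T_x\in\cA_k\}.
\]
At a rare level $q\le N^{-1/110}$, so with very high probability no $T_x$ is crowded and every excessive $T_x$ lies in $\cA_k$. If $s$ is small, \eqref{Bsize} also lets us assume $\cB^\circ=\emptyset$ at all rare levels.

The sets $\cA_k$ satisfy the assumptions of Lemma \ref{lem:absorb}, since $\pi_{k-1}\ge q^{100}$. At common levels, $|\cB^\circ|\le N^{1/1000}\le n_k/8$. So with probability at least $1-\cC\ee^{-s^2}$, at all levels,
\begin{equation}\label{Dsize}
|\cD|\le N_k+P_k=N_{k-1},
\end{equation}
and every $y\notin\cD$ satisfies
\begin{equation}\label{outside}
D_y<k,\qquad\Sigma^{d,b+s}(T_y)\le k+s,\qquad|\cB\cap B_{r+1}(y)|\le k^2.
\end{equation}
Moreover, either $\cB^\circ\subset\cD$ or \eqref{larges} holds. We work on this event.

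\begin{lemma}\label{lem:ball}
Every ball $B$ of radius $r$ in $\bG|_{[N]\setminus\cD}$ satisfies $\|A_B\|\le\min(m(k+\cC s),3/m)$.
\end{lemma}

\begin{proof}
Call an edge \emph{cyclic} if it lies on a cycle of $\bG$ of length at most $2R+1$. On $\Omega$, each vertex meets at most $2\cC_1$ cyclic edges. Deleting the cyclic edges from $B$ leaves a subforest of its breadth-first spanning tree, so the components have diameter at most $R$. An edge of $B_R(y)$ outside $T_y$ is cyclic. Hence each component, rooted at any of its vertices $y$, is a subtree of $T_y$. By \eqref{outside} and Lemma \ref{lem:tree} with $\tau=d$ and $h=b+s$, the forest has norm at most $m(k+a)$. Thus
\[
\|A_B\|\le m(k+a)+2\cC_1\le3/m.
\]
This proves the claim if \eqref{larges} holds. It also proves it if $B$ has no cyclic edge, since then the term $2\cC_1$ is absent.

In the remaining case, $\cB^\circ\subset\cD$ and $B$ has a cyclic edge. Then $B_{2R}(z)$ contains a cycle for every $z\in B$. As $B$ avoids $\cB^\circ$, it avoids $\cB$. So Lemma \ref{lem:tree} with $\tau=d$ and $h=b/2$ applies to the spanning tree of $B$, and it gives $\|A_B\|\le m(k+a)$.
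\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Let $H=\sg(A-d\f e\f e^*)_{[N]\setminus\cD}$, so that $\|H\|\le2k$. Let $\mu$ be its largest eigenvalue and $\f w$ a normalized eigenvector. By \eqref{Dsize}, the min-max principle and $d/N\le m$, it suffices to show $\mu\le m(k+\cC s)$. We may therefore assume that $\mu$ exceeds the bound of Lemma \ref{lem:ball} by at least $m$.

For $x\in\cB\setminus\cD$, apply Lemma \ref{lem:decay} to $\Gamma=\bG|_{[N]\setminus\cD}$ with $\lambda=\mu$ and $y=x$. This gives
\[
0=\scalar{\f w}{(\mu-H)\f v}=w_x+\scalar{\f w}{\f u}+\sg d\scalar{\f w}{\f e}\scalar{\f e}{\f v},\qquad\|\f u\|\le k^{-8}.
\]
The vector $\f v$ is supported on at most $k^{r+1}$ vertices. Hence
\[
w_x^2\le2k^{-16}\|\f w|_{B_{r+1}(x)}\|^2+2k^{r+4}/N.
\]
We sum over $x\in\cB\setminus\cD$ and use \eqref{outside} and \eqref{Bsize}. Since $k^{r+4}$ is at most $q^{-1/2}$ and is also $N^{o(1)}$, we obtain
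\[
\|\f w|_\cB\|^2\le2k^{-14}+2k^{r+4}|\cB|/N\le k^{-10}.
\]
Let $\f w'=\f w-\f w|_\cB$. By Proposition \ref{prop:bulk},
\[
\mu\le\scalar{\f w'}{H\f w'}+6k\cdot k^{-5}\le m(k+Cs)+m.\qquad\qed
\]

\section{Proofs of the results in Section \ref{sec:results}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d\ge\cC_0\log N$ and $\cC_0$ is large, then $L=0$ with very high probability, by Chernoff's bound. For $\cC_0\log N\le d\le N^{1/200}$ the theorem therefore follows from Proposition \ref{prop:mid}.

For $d\ge N^{1/200}$ we use \cite[Theorem 2.9]{LS}. Applied to $H=\ul A/\sqrt{d(1-d/N)}$, it states the following. For any fixed $\epsilon>0$, with probability at least $1-N^{-\nu-1}$ for large $N$,
\[
\bigl|\|H\|-L_*\bigr|\le N^\epsilon(d^{-2}+N^{-2/3}),
\]
where $L_*=2+O(1/d)$ is deterministic. With $\epsilon=10^{-4}$ this gives
\[
\|\ul A\|^2\le d(1-d/N)(4+C/d+N^{-1/2})\le4d+C+dN^{-1/2}-4d^2/N\le4d+C+1.
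\]

It remains to treat the sparse regime. We work on $\Omega$ and on the events of Propositions \ref{prop:lower} and \ref{prop:upper}. By Bernstein's inequality we may also assume $\sum_xD_x\le N(1.1d+0.1)$. This gives $L\le0.65N$ and $\tr\ul A^2\le1.2N(d+1)$.

The function $\Psi(z)=z^2/(z-d)$ satisfies $0\le\Psi'\le1$ and $z\le\Psi(z)\le2z$ on $[2d,\infty)$, and $\Psi(2d)=4d$. Let $l\le L+1$, $D=\max(D_{\sigma(l)},2d)$ and $k=\lceil D+1600s\rceil$. Then $k$ is a level and $N_{k-1}\le l-1$. By Proposition \ref{prop:upper},
\[
\lambda_l(\sg\ul A)\le m(k+\cC s)\le\sqrt{\Psi(k)+\cC's}\le\sqrt{\Psi(D)+\cC''s}.
\]
For $l=L+1$ this is (ii). For $l\le L$ it gives the upper bound in (i).

For the lower bound, let $l\le L$ and $k=D_{\sigma(l)}$. If $k\ge1600s$, then $k$ is a level with $N_k\ge l$, and Proposition \ref{prop:lower} gives $\lambda_l(\sg\ul A)\ge\sqrt{\Psi(k)}-\cC s/\sqrt k$. Suppose instead that $k<1600s$. At most $0.15N$ eigenvalues have modulus greater than $\sqrt{8(d+1)}$, and $l\le0.65N$. Since $k\ge\max(2d,1)$, we get
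\[
\sqrt{\Psi(k)}-\lambda_l(\sg\ul A)\le\sqrt{2k}+\sqrt{8(d+1)}\le C\sqrt k\le C's/\sqrt k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
By interlacing, $\lambda_{l+1}(A)\le\lambda_l(\ul A)$ and $\lambda_l(-A)\le\lambda_l(-\ul A)+d/N$. As $d\le\sqrt N$, the term $d/N$ is absorbed in the errors, and the upper bounds follow from Theorem \ref{thm:main}. Lower bounds are needed only in the sparse regime. There $2d\ge1600s$ if $\cC$ is large, so on $\Omega$ every $D_{\sigma(l)}$ with $l\le L$ is a level. Proposition \ref{prop:lower} now applies.
\end{proof}

\appendix
\section{Local structure of the Erd\H os--R\'enyi graph}\label{sec:app}

We first record three estimates. The first two hold also for $\bG$ restricted to any fixed set of at least $N-\sqrt N$ vertices.

In a breadth-first search, the number of children of each vertex is conditionally $\operatorname{Bin}(n,d/N)$, where $n$ is the number of undiscovered vertices. While the tree has at most $V$ vertices, the probability of $j\le V$ children is at most $\pi_j\exp(3d/\sqrt N)$. Given the graph, the labels of its edges are independent and uniform on $[0,d]$. Multiplying over the vertices of the tree gives
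\begin{equation}\label{A1}
\P(T_x\in\cA,\,|T_x|\le V)\le2\f P(\cA).
\end{equation}
Given the labelled search tree of a ball, every other pair in the ball is either known to be absent or is present independently with probability $d/N$. So if the tree has at most $V$ vertices, then
\begin{equation}\label{A2}
\P(\text{the excess is at least }j\mid\text{tree})\le(V^2d/N)^j.
\end{equation}

The third estimate follows the moment method of \cite{JOR}. Consider a property of the labelled rooted graph $B_{2R}(x)$ that implies $|B_{2R}(x)|\le V$. Suppose it has probability at most $p$ in each of the restricted graphs above. Let $Z$ count the vertices with this property. Let $\Xi_v$ be the event that every ball of radius $4R$ contains at most $v$ of them. Then, for integers $0\le j\le(\log N)^2$,
\begin{equation}\label{A3}
\P\bigl(\Xi_v,\ Z>\ee(Np+jv)\bigr)\le\ee^{-j}.
\end{equation}
To prove this, expand $Z^j$ as a sum over tuples $(x_1,\dots,x_j)$. Go through the tuple in order, and select $x_i$ if its ball of radius $2R$ is disjoint from the balls already selected. On $\Xi_v$, an unselected entry has at most $jv$ possible values. The selected balls are determined by the pairs that meet them, and the next selected ball is a ball of the graph induced on their complement. So each selected entry contributes a factor at most $Np$. Summing over the set of selected indices gives $\E[Z^j;\Xi_v]\le(Np+jv)^j$. Markov's inequality yields \eqref{A3}.

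\begin{proof}[Proof of Lemmas \ref{lem:omega} and \ref{lem:compare}]
The degree bound follows from Chernoff's inequality. It implies that all balls of radius $4R+1$ have at most $V$ vertices. The bound on the excess then follows from \eqref{A2}. The bound on the number of balls that are not trees follows from \eqref{A3} with $p=V^2d/N$, $v=V$ and $j=\lceil(\nu+1)\log N\rceil$.

Let $k$ be rare, and search to depth $4R+1$ from $x$. If the excess is at most $\cC_1$, a vertex of $B_{4R}(x)$ of degree at least $3k/4$ has at least $0.7k$ children. By \eqref{chernoff}, each step of the search produces that many children with conditional probability at most $q\le N^{-1/110}$. The probability of $j$ such steps among the first $V$ is at most $(Vq)^j$. Taking $j$ to be a large constant and summing over $x$ and $k$ proves Lemma \ref{lem:omega}.

The first two claims of Lemma \ref{lem:compare} follow from \eqref{A1} and \eqref{A2}. The third follows from \eqref{A3} with $p=2\f P(\cA)$, $v=V$ and $j=\lceil(\nu+1)\log N\rceil$.
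\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:absorb}]
We have $\E P_k=(1+o(1))n_k$. Finner's inequality \cite{Fin} states that $\E\prod_xf_x\le\prod_x(\E f_x^2)^{1/2}$ for nonnegative functions of independent variables, provided that each variable enters at most two of the functions. Each edge affects two degrees, so
\[
\E\ee^{-P_k/2}\le\exp\bigl(-(1-\ee^{-1})\E P_k/2\bigr),\qquad\P(P_k<n_k/4)\le\ee^{-n_k/6}.
\]
At a common level, Lemma \ref{lem:compare} gives $Z(\cA_k)\le n_k/8$ with very high probability, which suffices.

At a rare level, Lemma \ref{lem:compare} gives $\P(\Omega,\,Z(\cA_k)\ge1)\le4\ee^{-2s^2}n_k$. On $\Omega$ we may also apply \eqref{A3} with $v=\cC$ and $j=\lfloor\min(n_k/(50v),(\log N)^2)\rfloor$. This gives $\P(\Omega,\,Z(\cA_k)>n_k/8)\le\ee^{-j}$. Altogether,
\[
\P\bigl(\Omega,\ Z(\cA_k)>P_k/2\bigr)\le\cC\min\bigl(\ee^{-2s^2}n_k,\ \ee^{-n_k/\cC}\bigr)+N^{-\nu-1}.
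\]
We sum over $k$, using the first term of the minimum when $n_k\le2\cC s^2$ and the second otherwise. Since $n_{k+1}\le n_k/2$, the sum is $\mathcal O(s^2\ee^{-2s^2}+N^{-\nu})=\mathcal O(\ee^{-s^2})$.
\end{proof}

\end{document}
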